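\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\sS}{\mathscr S}
\newcommand{\sD}{\mathscr D}
\newcommand{\Diff}{\mathrm{Diff}_b}

\begin{document}
\title[Existence of boundary conditions with bounded $H_\infty$-calculus]
{Existence of Boundary Conditions with Bounded $H_\infty$-calculus for Parabolic Systems on Manifolds with Conical Singularities}
\author{Claude}
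\date{Autonomous unpublished manuscript}

\begin{abstract}
Every parabolic system in the sense of Petrovskii, on a smooth domain or a domain with conical points, is shown to admit a differential boundary condition whose realization has a bounded $H_\infty$-calculus in a Sobolev--Slobodeckij space with arbitrarily prescribed weight. On conic manifolds the same holds under a unique continuation hypothesis. The boundary operators have high order, and an example shows that orders below that of the system do not suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of parabolic boundary value problems starts from a differential operator together with a boundary condition that suits it. In this article we ask whether such a condition exists. We show that it does, for smooth boundaries as well as in the presence of conical points.

Let $\D$ be a compact manifold of dimension $n+1\ge2$ with conical singularities on the boundary, as in \cite{RSS}. Near the singularities $\D$ is a cylinder $[0,1)\times Y$ with variables $(x,y)$, where $Y$ is a compact manifold with boundary. We extend $x$ to a smooth function which is positive elsewhere. The lateral boundary $\B$ is compact and contains $[0,1)\times\partial Y$. The case $Y=\emptyset$ is that of a smooth manifold with boundary.

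Let $E$ be a hermitian vector bundle over $\D$. We write $\Diff^k$ for the differential operators of order at most $k$ in $E$ which, on the cylinder, are polynomials in $x\partial_x$ and $\partial_y$ with coefficients smooth up to $x=0$. We are given a cone differential operator
\[
A=x^{-\mu}P,\qquad P\in\Diff^\mu,\quad \mu=2m,
\]
whose principal symbol has its eigenvalues in a sector $|\arg z|<\theta<\pi$. For $\theta\le\pi/2$ this says that $\partial_t+A$ is parabolic in the sense of Petrovskii. A differential boundary condition is a tuple $T$ of operators in $\gamma_0\Diff^k$, for various $k$, where $\gamma_0$ is restriction to $\B$. The aim is to find $T$ such that $A$, acting on $\ker T$, is sectorial and has a bounded $H_\infty$-calculus.

The known results are conditional. For smooth boundaries one assumes the Shapiro--Lopatinskii condition with parameter; see Agranovich and Vishik \cite{AV}, Eidelman \cite{Ei}, Solonnikov \cite{So}, Seeley \cite{Se}, and \cite{DDHPV} for the $H_\infty$-calculus. Dirichlet conditions have this property if $A$ is strongly elliptic, but not in general. For conic manifolds, Roidos, Schrohe and Seiler \cite{RSS}, building on \cite{CSS,Kr,SS}, obtain a bounded $H_\infty$-calculus in weighted $L_p$-spaces under three hypotheses: the Shapiro--Lopatinskii condition, invertibility of the conormal symbol on the weight lines, and a resolvent estimate on the model cone. The last one is a global property of a boundary problem on an infinite cone; in \cite{RSS} it is verified for the Dirichlet and Neumann Laplacians.

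We prove that a suitable choice of $T$ meets all three requirements.
\begin{itemize}
\item[(1)] There is always a differential boundary condition which satisfies the Shapiro--Lopatinskii condition with parameter (Theorem \ref{thm:E1}).
\item[(2)] If the model cone operator has the unique continuation property, then for \emph{every} weight there is such a condition for which $A$ has a bounded $H_\infty$-calculus, with a domain free of singular terms (Theorem \ref{thm:main}). For systems with smooth coefficients on Euclidean domains with conical points, parabolicity is the only hypothesis (Corollary \ref{cor:euclid}).
\item[(3)] There is a parabolic system of second order with constant coefficients for which no boundary condition of order less than two satisfies the Shapiro--Lopatinskii condition with parameter (Theorem \ref{thm:example}).
\end{itemize}
We know of no earlier result like (1), even for $Y=\emptyset$. Our boundary operators have order at least $\mu$, which by (3) cannot be avoided. Accordingly the base space in (2) is a Sobolev--Slobodeckij space of positive order instead of $L_p$. We obtain no bound on the order, and the coefficients of $T$ may be complex.

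For elliptic operators without parameter, local boundary conditions are obstructed by the class of Atiyah and Bott \cite{AB}, and one resorts to global projection conditions, cf.\ \cite{SSS,Sei}. That class is well known to vanish in our situation. The additional difficulty is that the boundary symbol must be a polynomial in the covariables and in the spectral parameter. We overcome it by an elementary form of the Oka principle and by rational approximation. The latter idea is familiar from absorbing boundary conditions \cite{EM}. Replacing the parameter by $-A$ then leads to conditions of Wentzell type; for the realization of such conditions in Sobolev spaces see e.g.\ \cite{AE}. At the conical points we first correct the index of the model problem and then remove its kernel, each time at the cost of raising the order.

The appendix collects the standard elliptic theory that we use.

\section{Boundary value problems with parameter}

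\subsection{Assumptions}
Put $t=\log x$ and $Z=\R\times Y$. On the regular part of $\D$ fix a metric which equals $dt^2+h$ near $x=0$ and is a product near $\B$. Fix also a hermitian connection $\nabla$ on $E$ which is independent of $t$ near $x=0$. Let $\nu$ be the normal variable at $\B$, $D=-i\partial$, and $\gamma_i=\gamma_0D_\nu^i$.

Symbols are formed with respect to $D_t$ and $D_y$, so they are defined up to $x=0$. A hat indicates that the coefficients of an element of $\Diff^k$ have been frozen at $x=0$. In particular $\widehat A=x^{-\mu}\widehat P$ is the model cone operator, acting on $Z$. Let
\[
\Lambda=\{\lambda\in\C\setminus\{0\}:|\arg\lambda|\le\pi-\theta\}\cup\{0\},\qquad 0<\theta<\pi .
\]
We use two hypotheses on $A$.
\begin{itemize}
\item[(P)] $\sigma(P)(\xi)+\tau$ is invertible for $\xi\ne0$ and $\tau\in\Lambda$, at every point of $\D$.
\item[(U)] Every component $Z_0$ of $Z$ has nonempty boundary. If $\lambda\in\{0,1\}$, and a smooth solution of $(\widehat A+\lambda)u=0$ or of the formally adjoint equation on $Z_0$ vanishes to infinite order on a nonempty open subset of $\partial Z_0$, then $u=0$.
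\end{itemize}
Condition (P) is assumed throughout. Condition (U) is void if $Y=\emptyset$.

For $1<p<\infty$ and $s\in\mathbb N_0$ let $W^s$ be the $L_p$-Sobolev space of the above metric. For non-integer $s>0$ let $W^s_{pp}$ be the Sobolev--Slobodeckij space. The usual cone spaces are
\[
\cH^{s,\gamma}_p=x^{\gamma-\frac{n+1}2}W^s,\qquad \cH^{s,\gamma}_{pp}=x^{\gamma-\frac{n+1}2}W^s_{pp}.
\]
Conjugation by a power of $x$ preserves (P), (U) and the class of differential boundary conditions. It therefore suffices to treat $\gamma=\frac{n+1}2-\mu$, for which
\begin{equation}\label{eq:weight}
\cH_p^{s+\mu,\gamma+\mu}=W^{s+\mu},\qquad \cH_p^{s,\gamma}=x^{-\mu}W^s .
\end{equation}

\subsection{Boundary systems}
For $\lambda\in\Lambda$ we write $\tau=\lambda x^\mu$, so that $x^\mu(A+\lambda)=P+\tau$.

\begin{definition}
A \emph{boundary system} of degree $K\ge1$ consists of operators
\[
B_j(\tau)=\sum_{l=0}^K\tau^l\gamma_0B_{jl},\qquad B_{jl}\in\Diff^{k_j-\mu l},\quad k_j=\mu K+j,\quad 0\le j<m .
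\]
We set $\cA(\lambda)=(P+\tau,B_0(\tau),\dots,B_{m-1}(\tau))$. In principal symbols $\tau$ counts as a variable of order $\mu$. The model problem $\widehat\cA(\lambda)$ on $Z$ is formed from $\widehat P$, $\widehat B_{jl}$ and $\tau=\lambda e^{\mu t}$. Replacing $D_t$ by $\zeta\in\C$ in $\widehat\cA(0)$ gives the conormal symbol $\sigma_M(\zeta)$, a boundary problem on $Y$.
\end{definition}

On $\D$ and on $Z$ we use the norms
\[
\|u\|_{r,\lambda}=\sum_{i\le r}\|\varrho^{r-i}\nabla^iu\|_{L_p},\qquad \varrho=(1+|\lambda|x^\mu)^{1/\mu}.
\]
For $\lambda\ne0$ the associated space $\cW^r_p$ is independent of $\lambda$; on $\D$ it equals $W^r$. Spaces of traces carry the quotient norms. For $r\ge\mu K+m$ both $\cA(\lambda)$ and $\widehat\cA(\lambda)$ map
\[
\cW^r_p\longrightarrow\cF^r_p:=\cW_p^{r-\mu}\oplus\bigoplus_{j<m}\gamma_0\cW_p^{r-k_j}.
\]
On $Z$ we put $\sS_p=\bigcap_r\cW^r_p$, and use the same letter for traces and tuples. The following conditions are the counterparts of the three hypotheses in \cite{RSS}.
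\begin{itemize}
\item[(E1)] At every point of $\B$ and for all $(\xi',\tau)\ne0$ with $\tau\in\Lambda$, the principal symbols of the $B_j$ map the decaying solutions of
\begin{equation}\label{eq:ode}
\big(\sigma(P)(\xi',D_\nu)+\tau\big)u=0,\qquad\nu>0,
\end{equation}
bijectively onto the fibre of $E^m$.
\item[(E2)] $\sigma_M(\zeta)$ is invertible for all $\zeta\in\R$.
\item[(E3)] $\widehat\cA(\lambda):\cW^r_2\to\cF^r_2$ is invertible for all $\lambda\in\Lambda\setminus\{0\}$.
\end{itemize}
Given (E1) and (E2), the operator in (E3) is Fredholm, and its kernel and index do not depend on $r$; see Lemma \ref{lem:model}.

\section{Existence of parameter-elliptic boundary conditions}

Let $S^*\B=\{|\xi'|=1\}$, $\Lambda_\infty=\Lambda\cup\{\infty\}$, and $\rho=(1+\tau)^{1/\mu}$ with the principal branch. Call a section over the compact space $S^*\B\times\Lambda_\infty$ \emph{admissible} if it is continuous, and holomorphic in $\tau$ in the interior of $\Lambda$.

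\begin{lemma}\label{lem:approx}
Let $d\in\mathbb Z$, and let $f$ be an admissible section of $\mathrm{End}(E)$ with $f(\xi',\infty)=0$ and $f(-\xi',\tau)=(-1)^df(\xi',\tau)$. Then $f$ is a uniform limit of finite sums of terms $q(\xi')\rho^{-N}$, where $N>0$, $N\equiv d$ modulo $\mu$, and $q$ is a homogeneous polynomial of degree $N$ in $\xi'$ with smooth coefficients.
\end{lemma}

\begin{proof}
A partition of unity on $S^*\B$ and symmetrization reduce the claim to $f=q(\xi')h(\tau)$, where $q$ is continuous of parity $d$, and $h$ is scalar and admissible with $h(\infty)=0$. By Weierstrass' theorem we may take for $q$ a polynomial of parity $d$ with smooth coefficients. Multiplying its homogeneous parts by powers of $|\xi'|^2$, we make it homogeneous of a degree $N>0$ with $N\equiv d$.

Since $\operatorname{Re}\rho>0$ and $h(\infty)=0$, we have $(1+\varepsilon\rho)^{-N}h\to h$ uniformly as $\varepsilon\to0^+$. The function $\rho^N(1+\varepsilon\rho)^{-N}h$ is admissible, and $(1+\tau)^{-1}$ maps $\Lambda_\infty$ onto a closed Jordan domain. By Mergelyan's theorem this function is a uniform limit of polynomials in $(1+\tau)^{-1}=|\xi'|^\mu\rho^{-\mu}$. Multiplication by the bounded function $q\rho^{-N}$ completes the proof.
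\end{proof}

\begin{theorem}\label{thm:E1}
There exists a boundary system satisfying \textup{(E1)}.
\end{theorem}

\begin{proof}
\textbf{Step 1:} Identify the solutions of \eqref{eq:ode} with their Cauchy data $(\gamma_iu)_{i<\mu}\in E^\mu$. By (P) there are no real characteristic roots. Let $J(\xi',\tau)$ be the involution of $E^\mu$ which equals $\pm1$ on the solutions decaying as $\nu\to\pm\infty$. It is continuous for $(\xi',\tau)\neq0$ and holomorphic in $\tau$. Put $\kappa_c=\operatorname{diag}(1,c,\dots,c^{\mu-1})$ and $\kappa=\kappa_{-1}$. The substitutions $\nu\mapsto c\nu$, $c>0$, and $\nu\mapsto-\nu$ give
\begin{equation}\label{eq:hom}
J(c\xi',c^\mu\tau)=\kappa_cJ(\xi',\tau)\kappa_c^{-1},\qquad J(-\xi',\tau)=-\kappa J(\xi',\tau)\kappa .
\end{equation}
The holomorphic function $\kappa_{\tau^{1/\mu}}^{-1}J(0,\tau)\kappa_{\tau^{1/\mu}}$ is constant on rays, hence equal to $J_\infty:=J(0,1)$. It follows from \eqref{eq:hom} that
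\[
J_0(\xi',\tau)=\kappa_\rho^{-1}J(\xi',\tau)\kappa_\rho,\qquad|\xi'|=1,
\]
is admissible, with value $J_\infty$ at $\tau=\infty$.

The projection $\pi:E^\mu\to E^m$ onto the first $m$ components is bijective on $\ker(J_\infty-1)$. Indeed, for $(\xi',\tau)=(0,1)$ the equation reads $aD_\nu^\mu u+u=0$, where $a$ has no eigenvalue in $(-\infty,0]$. Triangularizing $a$ reduces the claim to the scalar case. There we have $m$ distinct roots in the upper half-plane and a Vandermonde determinant.

\textbf{Step 2:} For $0\le a\le\infty$ let $J_a(\xi',\tau)=J_0(\xi',\tau+a)$. As $\Lambda+a\subset\Lambda$ and $|\tau+a|\ge a\sin\theta$, this is a norm continuous path of admissible involutions from $J_0$ to $J_\infty$. If $J'$ and $J''$ are sufficiently close points on the path, then $U=\frac12(1+J''J')$ is invertible and $UJ'=J''U$. A finite product of such factors is an invertible admissible $U$ with
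\[
UJ_0=J_\infty U,\qquad U(\xi',\infty)=1,\qquad U(-\xi',\tau)=\kappa U(\xi',\tau)\kappa .
\]
Hence $\pi U$ is bijective on $\ker(J_0-1)$ at every point of $S^*\B\times\Lambda_\infty$.

\textbf{Step 3:} By compactness this property is stable under uniformly small perturbations. The block $(j,i)$ of $\pi U-\pi$ satisfies the hypotheses of Lemma \ref{lem:approx} with $d=j-i$. So there is a matrix $\tilde b$, bijective on $\ker(J_0-1)$, whose blocks are finite sums
\[
\tilde b_{ji}=\delta_{ji}+\sum q(\xi')\rho^{-N},\qquad \deg q=N>0,\quad N\equiv j-i .
\]
For large $K$ the function $\rho^{\mu K+j-i}\,\tilde b_{ji}$ is the restriction to $|\xi'|=1$ of the polynomial
\[
b_{ji}(\xi',\tau)=\delta_{ji}(|\xi'|^\mu+\tau)^K+\sum q(\xi')\,(|\xi'|^\mu+\tau)^{K-(N-j+i)/\mu},
\]
which is quasi-homogeneous of order $k_j-i$. The matrix $(b_{ji})$ is bijective on $\ker(J-1)$ for $|\xi'|=1$, and so for $\xi'\ne0$ by \eqref{eq:hom}. For $\xi'=0$ it equals $\tau^K\pi$, which is bijective on $\ker(J-1)$ by Step 1. Any $B_j$ with principal symbols $\sum_ib_{ji}(\xi',\tau)\gamma_i$ therefore satisfy (E1).
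\end{proof}

\section{Operators on the model cone}

In this section we assume (U) and take $p=2$. We modify the model boundary system by two operations. The first is to add to some $\widehat B_j$ an \emph{elementary term}
\[
S=d(y)\gamma_i,\qquad i<\mu,\quad d\in C^\infty(\partial Y,\mathrm{End}\,E),
\]
which has lower order. The second is to compose every $\widehat B_j$ on the left with an operator $c\tau+G_j$, where $G_j$ is a translation invariant differential operator on $\partial Z$ with principal symbol $\delta|\xi'|^\mu$, and the constants $c,\delta>0$ are independent of $j$. Since $\partial_t\tau=\mu\tau$, this gives a system of degree $K+1$.

In either case the result is the model of a boundary system on $\D$ satisfying (E1). To see this, multiply the principal symbols by $\delta|\xi'|^\mu+c\tau$ in the second case, and extend the lower order terms with a cut-off function.

\subsection{Kernel and cokernel}

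\begin{lemma}\label{lem:perturb}
Let $F$ be a Fredholm operator and $S$ a bounded operator between the same spaces. Suppose $\ell(Su)\ne0$ for some $u\in\ker F$ and some continuous functional $\ell$ annihilating the range of $F$. Then $\dim\ker(F+\varepsilon S)<\dim\ker F$ for small $\varepsilon\ne0$.
\end{lemma}

\begin{proof}
The kernel of $F+\varepsilon S$ is isomorphic to that of its Schur complement $\varepsilon S_0+O(\varepsilon^2):\ker F\to\operatorname{coker}F$. Here $S_0\neq0$ is the map induced by $S$.
\end{proof}

\begin{lemma}\label{lem:ucp}
Assume \textup{(E1)} and let $Y_0$ be a component of $Y$. Let $(L,B)$ be either $\sigma_M(\zeta)$ on $M=Y_0$, or $\widehat\cA(1)$ on $M=\R\times Y_0$. Let $u\ne0$ be in its kernel, and let $(v,g_0,\dots,g_{m-1})\ne0$ be a continuous functional annihilating its range. Then the $g_j$ are smooth, and there is a point of $\partial M$ at which $g_j\ne0$ and $\gamma_iu\ne0$ for some $j$ and some $i<\mu$.
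\end{lemma}

\begin{proof}
The problem is elliptic. So $u$ is smooth, and for $\varphi\in C_c^\infty(\partial M)$ there is a compactly supported Poisson operator $\mathcal K$ with $(L,B)\mathcal Kh=(0,\varphi h)+\mathcal Rh$, where $\mathcal R$ has a smooth kernel \cite{BdM}. Applying the functional to this identity shows that $\varphi g_j$ is smooth.

By (U), applied to $e^{i\zeta t}u$ if $M=Y_0$, the Cauchy data of $u$ vanish on no nonempty open subset of $\partial M$. It remains to exclude that all $g_j$ vanish. Extend $L$ as an elliptic operator to a slightly larger manifold, and regard $v$ as a distribution supported in $M$. If all $g_j$ vanish, then $v$ solves the adjoint equation across $\partial M$. Hence $v$ is smooth and vanishes to infinite order on $\partial M$. Now (U) gives $v=0$, a contradiction.
\end{proof}

\subsection{The conormal symbol}

\begin{proposition}\label{prop:E2}
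There exists a boundary system satisfying \textup{(E1)} and \textup{(E2)}.
\end{proposition}

\begin{proof}
Start from Theorem \ref{thm:E1}; we may treat each component of $Y$ separately. By (E1) with $\tau=0$, the family $\sigma_M(\zeta)$ is elliptic with real parameter $\zeta$. So it is a holomorphic Fredholm family of index zero. It is invertible for large real $\zeta$, uniformly under bounded lower order perturbations \cite{AV}. Let $\zeta_1,\dots,\zeta_N$ be the real points where it is not invertible.

Apply Lemma \ref{lem:ucp} at $\zeta_1$. The elementary term $S=(g_j\otimes(\gamma_iu)^*)\gamma_i$ satisfies $\langle Su,g_j\rangle>0$. By Lemma \ref{lem:perturb}, adding a small multiple of $S$ to $\widehat B_j$ lowers the dimension of the kernel at $\zeta_1$, without raising it at the other $\zeta_l$. Repeating this, we find a tuple $S$ of finite sums of elementary terms such that all $\sigma_M(\zeta_l)+(0,S)$ are invertible.

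Now consider $\sigma_M(\zeta)+\varepsilon(0,S)$ for small $\varepsilon\in\C$. It is invertible for real $\zeta$ outside small neighborhoods of the $\zeta_l$. Near $(\zeta_l,0)$ it fails to be invertible precisely at the zeros of a holomorphic function $d_l(\zeta,\varepsilon)$, the determinant of a Schur complement. By the analytic Fredholm theorem $d_l(\zeta_l,\cdot)\not\equiv0$. So the zeros are given by finitely many Puiseux series $\varepsilon=\varepsilon(\zeta)$. Their values for real $\zeta$ form a null set in $\C$, and any small $\varepsilon$ outside these sets yields (E2).
\end{proof}

\subsection{The index}
For each component $Y_0$ choose on $\partial Y_0$ an operator $\Delta_\partial=\nabla^*\nabla+q$, with a hermitian endomorphism $q$, whose lowest eigenvalue is simple and equal to zero. This is possible for the following reason. If $e_1,e_2$ are orthonormal eigensections for the lowest eigenvalue, then $e_1\otimes e_1^*-e_2\otimes e_2^*$ and $e_1\otimes e_2^*$ cannot both vanish identically. So some change of $q$ has a non-scalar compression to the eigenspace, and a small multiple of it lowers the multiplicity.

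Put $\Delta=D_t^2+\Delta_\partial$ on $\partial Z$. Fix $c_0>0$ smaller than all positive eigenvalues of $\Delta_\partial^m$, and let
\[
G_0=\Delta^m+1+\tau,\qquad G_\pm=\Delta^m-c_0\pm\partial_t+\tau .
\]

\begin{lemma}\label{lem:index}
The conormal symbols of $G_0$ and $G_\pm$ are invertible on $\R$. For $\lambda=1$ these operators are Fredholm from $\gamma_0\cW_2^{r+\mu}$ to $\gamma_0\cW_2^r$ on $\R\times\partial Y_0$, with index $0$ and $\pm1$, respectively.
\end{lemma}

\begin{proof}
For real $\zeta$ and an eigenvalue $\omega$ of $\Delta_\partial$, the number $(\zeta^2+\omega)^m-c_0\pm i\zeta$ is not zero. So Lemma \ref{lem:model} and the remark after it give the Fredholm property. They also identify kernel and cokernel with the kernels in $\sS_2$ of the operator and of its formal adjoint.

The real part of $G_0$ is positive definite. So is that of $G_\pm$ on the orthogonal complement of $\ker\Delta_\partial$. It remains to consider the scalar equation
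\[
(D_t^\mu-c_0\pm\partial_t+e^{\mu t})v=0 .
\]
Its index is $n_-+n_+-\mu$, where $n_\pm$ is the dimension of the space of solutions decaying as $t\to\pm\infty$. For $x=e^t\to\infty$ there is a fundamental system asymptotic to $x^{a_\omega}e^{i\omega x}$ with $\omega^\mu=-1$, see \cite[Chapter 5]{CL}. Hence $n_+=m$.

The number $n_-$ counts the roots of $\zeta^\mu-c_0\pm i\varepsilon\zeta$ in the lower half-plane for $\varepsilon=1$. No root is real for $\varepsilon>0$, so we may take $\varepsilon$ small. For $\varepsilon=0$ there are $m-1$ roots in the lower half-plane and two real ones. Both real roots have $d\zeta/d\varepsilon=\mp i\zeta^{2-\mu}/\mu$, and $\mu$ is even. Thus $n_-=m\pm1$.
\end{proof}

\subsection{Invertibility}

\begin{lemma}\label{lem:H}
Let $c>0$, $V=1+ce^{\mu t}$ and $H_\delta=\delta\Delta^m+V$, $\delta>0$. Then $H_\delta:\gamma_0\cW_2^{r+\mu}\to\gamma_0\cW_2^r$ is invertible, and $H_\delta^{-1}h\to V^{-1}h$ in $\sS_2$ as $\delta\to0$, for every $h\in\sS_2$.
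\end{lemma}

\begin{proof}
Invertibility follows from positivity, as for $G_0$. For $a\ge0$ we have $V^aH_\delta V^{-a}=V+\delta(\Delta^m+R_a)$, where $R_a$ has order less than $\mu$ and coefficients bounded with all derivatives. By G\aa rding's inequality its real part is at least $\frac12$ for small $\delta$. Hence
\[
\|V^av\|_{L_2}\le2\|V^aH_\delta v\|_{L_2},\qquad v\in\sS_2,\quad\delta\le\delta_a .
\]
The operator $\Delta_\partial$ commutes with $H_\delta$. Moreover $[\partial_t^k,H_\delta]=[\partial_t^k,V]$ has order $k-1$ and coefficients $O(V)$. By induction on $k$, every seminorm of $H_\delta^{-1}h$ in $\sS_2$ stays bounded as $\delta\to0$. Now use
\[
H_\delta^{-1}h-V^{-1}h=-\delta H_\delta^{-1}\Delta^mV^{-1}h.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:E3}
If \textup{(U)} holds, there is a boundary system satisfying \textup{(E1)}, \textup{(E2)} and \textup{(E3)}.
\end{theorem}

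\begin{proof}
\textbf{Step 1:} Start from Proposition \ref{prop:E2}. Compose $\widehat B_0$ with $G_\pm$ over one component $Y_0$, and use $G_0$ for all other $j$ and all other components. This preserves (E1) and (E2). By Lemma \ref{lem:index} it changes the index of $\widehat\cA(1)$ by $\pm1$ over $Y_0$ and nowhere else. So we may assume that the index is zero over every component.

\textbf{Step 2:} Suppose that $\widehat\cA(1)$ is not invertible over $Y_0$. Then there are $u\in\sS_2$ and $(v,g_0,\dots,g_{m-1})$ as in Lemma \ref{lem:ucp}. Localizing at the point provided by that lemma, we find $j$ and an elementary term $S$, supported over $Y_0$, such that
\[
w(\varphi)=\langle\varphi(t)Su,g_j\rangle
\]
does not vanish for all $\varphi\in C_c^\infty(\R)$. The functional $w$ is continuous on $C_b^N(\R)$ for some $N$.

Let $\psi(t)=(1+e^{\mu t})^{-1}$. If $w$ vanished on all translates of $\psi$, it would vanish on those of $\psi'$. But $\psi'$ is a Schwartz function whose Fourier transform $-(\pi\zeta/\mu)/\sinh(\pi\zeta/\mu)$ has no real zeros, so $w$ would be zero as a tempered distribution. Hence there is a $c>0$ with
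\[
\langle(1+ce^{\mu t})^{-1}Su,g_j\rangle\ne0 .
\]
By Lemma \ref{lem:H} we can fix $\delta>0$ with $\langle H_\delta^{-1}Su,g_j\rangle\ne0$. By Lemma \ref{lem:perturb}, replacing $\widehat B_j$ with $\widehat B_j+\varepsilon H_\delta^{-1}S$ lowers the dimension of the kernel for small $\varepsilon\ne0$, and it preserves the index.

Applying the isomorphism $H_\delta$ to all boundary components changes neither kernel nor index. What we obtain is the value at $\lambda=1$ of the differential boundary system
\[
(\delta\Delta^m+1+c\tau)\widehat B_j+\varepsilon S,\qquad(\delta\Delta^m+1+c\tau)\widehat B_{j'}\quad(j'\ne j).
\]
It satisfies (E1), and also (E2) if $\varepsilon$ is small. After finitely many such steps $\widehat\cA(1)$ is invertible.

\textbf{Step 3:} By compactness, (P) and (E1) hold on a slightly wider sector. On its interior $\widehat\cA(\lambda)$ is a holomorphic Fredholm family which is invertible at $\lambda=1$. The set where it is not invertible is therefore discrete. Translation in $t$ conjugates $\widehat\cA(\lambda)$ to $\widehat\cA(a\lambda)$ for any $a>0$, so this set is a union of rays. Hence it is empty.
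\end{proof}

\section{Bounded $H_\infty$-calculus}

\subsection{Eliminating the parameter}
Consider a boundary system satisfying (E1)--(E3). We define a boundary condition $T=(T_0,\dots,T_{m-1})$, independent of $\lambda$, by
\begin{equation}\label{eq:T}
T_j=\gamma_0\sum_{l=0}^Kx^{\mu l}B_{jl}(-A)^l\in\gamma_0\Diff^{k_j}.
\end{equation}
Factoring $(-A)^l-\lambda^l$, we find
\begin{equation}\label{eq:TB}
T_j=B_j(\tau)+\gamma_0C_j(\tau)(P+\tau),\qquad C_j(\tau)\in\sum_{i<K}\tau^i\,\Diff^{k_j-\mu-\mu i}.
\end{equation}
The principal symbols of $T_j$ and $B_j$ thus agree on solutions of \eqref{eq:ode}. So (E1) is the usual Shapiro--Lopatinskii condition with parameter for $(A,T)$. Moreover, $(P+\tau,T)$ differs from $\cA(\lambda)$ by a triangular factor which is uniformly bounded together with its inverse. By Lemma \ref{lem:global},
\begin{equation}\label{eq:iso}
(P+\tau,T):\cW^r_p\longrightarrow\cF^r_p
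\end{equation}
is invertible on $\D$ for large $\lambda\in\Lambda$, with uniformly bounded inverse.

\subsection{The resolvent}
Put $s=\mu K-1$ and $r=s+\mu$; note that $r\ge\mu K+m$. Let $A_T$ act like $A$ in
\[
X=x^{-\mu}W^s,\qquad\text{with domain }\sD=W^r\cap\ker T .
\]
For $0\le l\le\mu$ set
\[
N_l(u)=\sum_{i\le s+l}\|\varrho^{\mu-l}\nabla^iu\|_{L_p}.
\]
Directly from the definitions,
\begin{equation}\label{eq:N1}
\|u\|_{W^r}=N_\mu(u),\qquad|\lambda|\,\|u\|_X\le CN_0(u),\qquad N_l(u)\le\|u\|_{r,\lambda}.
\end{equation}
Since $k_j\ge s+1$, we also have
\begin{equation}\label{eq:N2}
\|(0,Tu)\|_{\cF^r_p}\le C\big(N_1(u)+\dots+N_\mu(u)\big).
\end{equation}

We need smoothing operators $\mathcal M=\mathcal M_\lambda$ such that, for $a\in\{s,s+1\}$ and uniformly in $\lambda$,
\begin{equation}\label{eq:M}
\begin{aligned}
\|\varrho^{-k}\nabla^i\mathcal Mf\|_{L_p}&\le C_k\|f\|_{W^a},&&k\ge0,\ i\le a+k,\\
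\|\varrho^{a-i}\nabla^i(f-\mathcal Mf)\|_{L_p}&\le C\|f\|_{W^a},&&i\le a .
\end{aligned}
\end{equation}
To construct them, localize to charts of fixed size, on each of which $\varrho$ is comparable to a constant. Then extend across $\B$ and convolve at scale $1/\varrho$ with a mollifier whose moments of orders $1,\dots,s+1$ vanish.

\begin{proposition}\label{prop:sect}
For large $\lambda\in\Lambda$ the operator $\lambda+A_T:\sD\to X$ is invertible, and
\[
\|u\|_{W^r}+|\lambda|\,\|u\|_X\le C\|(\lambda+A)u\|_X,\qquad u\in\sD .
\]
\end{proposition}

\begin{proof}
Invertibility follows from \eqref{eq:iso}. Let $u\in\sD$ and $f=(P+\tau)u\in W^s$. Write $P+\tau=V+P_1$ with $V=1+\tau$ and $P_1=P-1$. The function $V^{-1}$ and all its derivatives are $O(\varrho^{-\mu})$. Put
\[
u_0=\sum_{k<K}(-V^{-1}P_1)^kV^{-1}\mathcal Mf .
\]
Then
\[
(P+\tau)(u-u_0)=f-\mathcal Mf+(-P_1V^{-1})^K\mathcal Mf .
\]
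Each factor $P_1$ costs $\mu$ derivatives and each factor $V^{-1}$ gains $\varrho^{-\mu}$. Since $\mu K>s$, the estimates \eqref{eq:M} with $a=s$ give
\[
\sum_{l=0}^\mu N_l(u_0)+\|(P+\tau)(u-u_0)\|_{s,\lambda}\le C\|f\|_{W^s}.
\]
As $T(u-u_0)=-Tu_0$, we obtain $\|u-u_0\|_{r,\lambda}\le C\|f\|_{W^s}$ from \eqref{eq:N2} and \eqref{eq:iso}. The claim follows from \eqref{eq:N1}.
\end{proof}

\begin{proposition}\label{prop:interp}
For $0<\alpha<1$ we have $(X,\sD)_{\alpha/\mu,p}=x^{\alpha-\mu}W^{s+\alpha}_{pp}$.
\end{proposition}

\begin{proof}
Let $X_1=x^{1-\mu}W^{s+1}$. By localization and interpolation of weighted $\ell_p$-sums \cite[1.18.1]{Tr},
\[
x^{\alpha-\mu}W^{s+\alpha}_{pp}=(X,W^r)_{\alpha/\mu,p}=(X,X_1)_{\alpha,p}.
\]
The first identity gives one inclusion. By reiteration, the other follows from $X_1\hookrightarrow(X,\sD)_{1/\mu,\infty}$. To prove this, let $f=x^{1-\mu}F$ with $F\in W^{s+1}$, and let $\lambda>0$ be large. We have to find $u\in\sD$ with
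\begin{equation}\label{eq:K}
\|u\|_{W^r}+\lambda\|f-u\|_X\le C\lambda^{1-1/\mu}\|F\|_{W^{s+1}}.
\end{equation}
Put $u_0=\lambda xV^{-1}\mathcal MF$, where $V=1+\tau$. Then
\[
\lambda x^\mu(f-u_0)=\lambda x(F-\mathcal MF)+\lambda xV^{-1}\mathcal MF,\qquad\lambda x\le\lambda^{1-1/\mu}\varrho .
\]
By \eqref{eq:M} with $a=s+1$, the right-hand side of \eqref{eq:K} bounds $\lambda\|f-u_0\|_X$ as well as $N_l(u_0)$ for $1\le l\le\mu$. Let $u_1$ solve $(P+\tau)u_1=0$, $Tu_1=-Tu_0$. By \eqref{eq:N2} and \eqref{eq:iso} the same bound holds for $\|u_1\|_{r,\lambda}$. In view of \eqref{eq:N1}, $u=u_0+u_1$ satisfies \eqref{eq:K}.
\end{proof}

\subsection{The main theorem}
We use a theorem of Dore \cite{Do}. If $L$ is an invertible sectorial operator of angle less than $\theta$ in a Banach space $X$, then its part in $(X,\sD(L))_{\vartheta,p}$, $0<\vartheta<1$, has a bounded $H_\infty$-calculus on the sector $|\arg z|<\theta$. That is, $\|f(L)\|\le C\sup|f|$ for bounded holomorphic $f$ on this sector.

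\begin{theorem}\label{thm:main}
Let $A$ satisfy \textup{(P)} and \textup{(U)}, and let $\gamma\in\R$. Then there are $K\ge1$, $\alpha_0\in(0,1]$ and a differential boundary condition $T=(T_0,\dots,T_{m-1})$ of orders $\mu K+j$ such that the following holds for $s=\mu K-1$ and all $1<p<\infty$.
\begin{itemize}
\item[(i)] $(A,T)$ satisfies the Shapiro--Lopatinskii condition with parameter in $\Lambda$.
\item[(ii)] The realization $A_T$ in $\cH_p^{s,\gamma}$ with domain $\cH_p^{s+\mu,\gamma+\mu}\cap\ker T$ satisfies $\|(\lambda+A_T)^{-1}\|\le C/|\lambda|$ for large $\lambda\in\Lambda$.
\item[(iii)] Let $0<\alpha<\alpha_0$, and let $A_T$ be the realization in $\cH_{pp}^{s+\alpha,\gamma}$ with domain $\cH_{pp}^{s+\alpha+\mu,\gamma+\mu}\cap\ker T$. For large $c>0$ the operator $c+A_T$ has a bounded $H_\infty$-calculus on the sector $|\arg z|<\theta$.
\end{itemize}
\end{theorem}

\begin{proof}
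We may assume \eqref{eq:weight}. Take the boundary system of Theorem \ref{thm:E3} and define $T$ by \eqref{eq:T}. Then (i) follows from \eqref{eq:TB}, and (ii) is Proposition \ref{prop:sect}.

By Lemma \ref{lem:model}(c), the problem $x^\alpha\cA(\lambda)x^{-\alpha}$ satisfies (E1)--(E3) for $0<\alpha<\alpha_0$, with $\alpha_0$ independent of $p$. Apply Propositions \ref{prop:sect} and \ref{prop:interp} to it and conjugate back. For large $c$, the operator $L=c+A$ in $x^{-\alpha}X$ with domain $x^{-\alpha}W^r\cap\ker T$ is invertible and sectorial. Its angle is less than $\theta$, since the resolvent estimate holds on the closed sector $\Lambda$. Moreover,
\[
(x^{-\alpha}X,\sD(L))_{\alpha/\mu,p}=x^{-\mu}W_{pp}^{s+\alpha}=\cH_{pp}^{s+\alpha,\gamma}.
\]
By Dore's theorem the part of $L$ in this space has a bounded $H_\infty$-calculus.

It remains to identify the domain. Interpolating the inverses of \eqref{eq:iso} for $r$ and $r+1$, we see that $c+A$ maps $W_{pp}^{r+\alpha}\cap\ker T$ onto $x^{-\mu}W_{pp}^{s+\alpha}$. The former space is contained in $\sD(L)$, on which $L$ is injective. It is therefore the domain of the part of $L$.
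\end{proof}

\section{Parabolic systems in Euclidean domains}

\subsection{Domains with conical points}
Let $\Omega\subset\R^{n+1}$ be a bounded domain whose boundary is smooth except at finitely many points. Near each of these, assume that a smooth change of variables takes $\overline\Omega$ to the cone over a smoothly bounded compact region $Y\subsetneq S^n$. Polygons and smooth domains are examples.

\begin{corollary}\label{cor:euclid}
Let $A$ be a system of order $\mu=2m$ with coefficients in $C^\infty(\overline\Omega)$. Suppose that all eigenvalues of its principal symbol have positive real part for $\xi\ne0$. Then the conclusions of Theorem \ref{thm:main} hold with some $\theta<\pi/2$, for every $\gamma\in\R$. In particular, if $X_0$ and $X_1$ denote the space and the domain in \textup{(iii)}, the problem
\[
u'+Au=f,\qquad Tu=0,\qquad u(0)=0
\]
has a unique solution $u\in W^1_q(0,t_0;X_0)\cap L_q(0,t_0;X_1)$ for all $t_0>0$, $1<q<\infty$ and $f\in L_q(0,t_0;X_0)$.
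\end{corollary}

\begin{proof}
In polar coordinates $A$ is a cone differential operator, and (P) holds with $\theta<\pi/2$ by compactness. The model operator is the principal part of $A$, frozen at the vertex. A solution as in (U) can be extended by zero across a piece of the boundary. Being a solution of an elliptic system with constant coefficients, it is analytic, hence zero. This proves (U). Since $X_0$ is a UMD space, the last statement follows from the Dore--Venni theorem \cite{DV}.
\end{proof}

For large $\gamma$ and $p$, the elements of $X_1$ vanish at the conical points to any prescribed order. Corner singularities up to a given order can thus always be removed by the choice of a local boundary condition.

\subsection{A system without boundary conditions of lower order}
For $r,q>0$ and $z_1,z_2\in\C$ put $L_r=r^2-\partial_\nu^2$ and $a=\partial_\nu+z_1$. Consider on $\nu>0$ the system
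\begin{equation}\label{eq:ex}
\begin{pmatrix}L_r&a&0\\ z_2&L_q&a\\0&-z_2&L_r\end{pmatrix}u=0 .
\end{equation}
Its determinant is $L_r^2L_q$, so its decaying solutions form a space of dimension three.

\begin{lemma}\label{lem:example}
Let $\mathcal O\subset(0,\infty)^2$ be open and nonempty. There is an $R>0$ such that for every linear map $B:\C^6\to\C^3$ there are $(r,q)\in\mathcal O$, $|z_1|,|z_2|\le R$ and a decaying solution $u\ne0$ of \eqref{eq:ex} with $B(u(0),u'(0))=0$.
\end{lemma}

\begin{proof}
We may assume that $B$ has rank three. Let $E_i$ and $F_i$ be the basis vectors of $\C^6$ belonging to $u_i(0)$ and $u_i'(0)$, and write $[XYZ]=\det(BX,BY,BZ)$.

\textbf{Step 1:} Among the decaying solutions are $(a,-L_r,-z_2)\varphi$ for $\varphi=e^{-r\nu}$ and $\varphi=e^{-q\nu}$, as well as $(L_rL_q+z_2a,-z_2L_r,-z_2^2)(\nu e^{-r\nu})$. Denote their Cauchy data by $V_1,V_2,V_3$. Put $z=z_1-r$, $c=2r(r+q)$, $e_i=E_i-rF_i$ and
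\[
g=F_1+E_2-(q+2r)F_2,\qquad h=E_1-qF_1-(r+q)(E_2-qF_2).
\]
A computation gives $V_1=ze_1-z_2e_3$ and
\[
V_2':=\frac{V_2-V_1}{r-q}=h+zF_1-z_2F_3,\qquad V_3':=\frac{V_3-z_2V_2'}{q-r}=ce_1+z_2g .
\]
The vectors $e_1,e_3,g,V_2'$ are always linearly independent. Hence
\[
z_2^{-1}V_1\wedge V_3'\wedge V_2'=\big(c\,e_1\wedge e_3+(ze_1-z_2e_3)\wedge g\big)\wedge(h+zF_1-z_2F_3)
\]
never vanishes. By continuity it represents the space of decaying solutions for all values of the parameters. Applying $[\,\cdot\,]$ yields a polynomial $f(r,q,z,z_2)$, and a solution as required exists precisely where $f=0$.

\textbf{Step 2:} We claim that $f(r,q,\cdot,\cdot)$ is not constant for some $(r,q)\in\mathcal O$. Otherwise the coefficients of $z^2,z_2^2,zz_2,z,z_2$ vanish identically in $r$ and $q$. The first three give
\begin{equation}\label{eq:r1}
[E_1XF_1]=[E_3XF_3]=0,\qquad[E_1XF_3]=[F_1XE_3]
\end{equation}
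for $X=F_2$ and $X=F_1+E_2$. The last two give
\[
c[e_1e_3F_1]+[e_1gh]=0,\qquad c[e_1e_3F_3]+[e_3gh]=0 .
\]
Now $g\wedge h$ is affine in $q$. Its slope is $(e_1-2rE_2)\wedge F_2$, and its value at $q=-r$ is $(F_1+e_2)\wedge(E_1+rF_1)$. We obtain, identically in $r$,
\begin{gather}
[E_1e_3F_1]=[e_1E_2F_2],\qquad[e_1F_2e_3]=2r\big([e_3E_2F_2]-[e_1E_3F_3]\big),\label{eq:r2}\\
[(E_1+rF_1)\,e_2e_3]+[E_1F_1e_3]=0 .\label{eq:r3}
\end{gather}

Let $d$ be the rank of $B$ on the span of the $F_i$. Brackets with more than $d$ letters $F$ vanish, while some bracket with exactly $d$ does not. The coefficients of $r^3$ and $r^0$ in \eqref{eq:r3} exclude $d=3$ and $d=0$. For cyclic $(l,j,k)$ put $M_{il}=[E_iF_jF_k]$ if $d=2$, and $M_{il}=[F_iE_jE_k]$ if $d=1$. In both cases the matrix $M$ has rank one.

From \eqref{eq:r1} we get $M_{13}=M_{31}=0$ and $M_{11}=M_{33}$. The coefficients of $r^{d-1}$ in the first and of $r^d$ in the second identity of \eqref{eq:r2} give $M_{12}=-M_{23}$ and $M_{21}=M_{32}$. Finally $M_{22}=0$. For $d=2$ this follows from the coefficient of $r^2$ in \eqref{eq:r3}, and for $d=1$ from the second identity of \eqref{eq:r2} at $r=0$. As $M$ has rank one,
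\[
M_{11}M_{33}=M_{13}M_{31},\qquad M_{12}M_{23}=M_{13}M_{22},\qquad M_{21}M_{32}=M_{22}M_{31}.
\]
So $M=0$, a contradiction.

\textbf{Step 3:} A non-constant polynomial has a zero. By Hurwitz' theorem there is a nearby zero for all maps close to $B$. The assertion depends only on $\ker B$, so the compactness of the Grassmannian provides a uniform $R$.
\end{proof}

\begin{theorem}\label{thm:example}
There is a homogeneous $3\times3$ system $A$ of second order on $\R^{116}$, with constant complex coefficients, whose symbol has only positive eigenvalues and which has the following property. On no bounded smooth domain is there a differential boundary condition of order at most one which satisfies the Shapiro--Lopatinskii condition for $\lambda+A$, $\lambda>0$.
\end{theorem}

We have not tried to minimize the dimension.

\begin{proof}
Let $R$ be given by Lemma \ref{lem:example} for the set $\mathcal O$ described by
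\[
r^2=\lambda+1+2\beta,\qquad q^2=\lambda+2+4\beta,\qquad\lambda>0,\quad1<\beta<2 .
\]
Use variables $(y_0,y_1,\dots,y_6,\nu)\in\R\times(\R^{19})^6\times\R$. With $\epsilon=e^{2\pi i/3}$ put
\[
Q_1=2R\sum_{l=1}^3\epsilon^l|D_{y_l}|^2,\qquad Q_2=2R\sum_{l=4}^6\epsilon^l|D_{y_l}|^2,
\]
and let $A$ be the matrix in \eqref{eq:ex} with $L_r$, $L_q$, $a$, $z_2$ replaced by
\[
|D_y|^2-\partial_\nu^2,\qquad2|D_y|^2-\partial_\nu^2,\qquad D_{y_0}\partial_\nu+Q_1,\qquad Q_2 .
\]
The eigenvalues of its symbol are $|\xi|^2$ and $|\xi|^2+|\xi'|^2$.

Every bounded smooth domain has a boundary point with inner normal $\partial_\nu$. There the principal symbol of three boundary conditions of order at most one has the form $B_0(u(0),u'(0))+C(\xi')u(0)$, with a real linear map $C:\R^{115}\to\C^{3\times3}\cong\R^{18}$. In each factor $\R^{19}$ the map $C$ has a nontrivial kernel. Take $\xi_0=1$ and let $\xi_1,\dots,\xi_6$ vary in these kernels. Then the boundary symbol is a fixed map $B$.

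Under the constraints $\sum_{l=1}^3|\xi_l|^2=\sum_{l=4}^6|\xi_l|^2=\beta$, the symbols of $Q_1$ and $Q_2$ independently take all values of modulus at most $R$. Equation \eqref{eq:ode} becomes \eqref{eq:ex}, with $r$ and $q$ as above. By Lemma \ref{lem:example} the Shapiro--Lopatinskii condition fails.
\end{proof}

\section{Appendix}

We rely on two classical results.
\begin{itemize}
\item[(A)] A homogeneous problem with constant coefficients in $\R^{n+1}$ or $\R^{n+1}_+$ which satisfies (P) and (E1) is invertible for $\tau\in\Lambda$, $|\tau|\ge1$. The inverse is uniformly bounded in the norms $\sum_{i\le r}|\tau|^{(r-i)/\mu}\|\nabla^iu\|_{L_p}$ and the corresponding data norms, provided $r\ge\mu$ and $r>\max k_j$. See \cite{AV} for $p=2$ and \cite{GK,Ro} for $1<p<\infty$.
\item[(B)] A translation invariant elliptic boundary problem on $\R\times Y$ whose conormal symbol is invertible on $\R$ is an isomorphism between the unweighted $L_p$-Sobolev spaces. See \cite{Ko,MP}.
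\end{itemize}

Assume (E1), and cover $\D$ or $Z$ by small charts of fixed size with bounded overlap. Where $\varrho$ is large, (A) and a Neumann series provide local inverses of the problem. Commutators with cut-off functions have lower order, hence norm $O(\varrho^{-1})$. Patching gives a uniformly bounded two-sided parametrix $Q_\infty$ on the region $\varrho\ge\varrho_0$, with errors of norm $O(\varrho_0^{-1})$. Where $\varrho$ is bounded, ordinary elliptic theory applies. Together these give local regularity and the uniform estimate
\begin{equation}\label{eq:local}
\|\chi u\|_{r,\lambda}\le C\big(\|\tilde\chi\cA(\lambda)u\|_{\cF_p^r}+\|\tilde\chi u\|_{r-1,\lambda}\big)
\end{equation}
for cut-off functions in a chart with $\tilde\chi=1$ near $\operatorname{supp}\chi$. The same holds for $\widehat\cA(\lambda)$.

\begin{lemma}\label{lem:model}
Assume \textup{(E1)} and \textup{(E2)}, and let $\lambda\in\Lambda\setminus\{0\}$.
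\begin{itemize}
\item[(a)] $\widehat\cA(\lambda):\cW_p^r\to\cF_p^r$ is a Fredholm operator.
\item[(b)] If $u\in\cW_p^r$ and $\widehat\cA(\lambda)u\in\sS_p$, then $u\in\sS_p$. Kernel and index are independent of $r$.
\item[(c)] If \textup{(E3)} holds, then $x^\beta\cA x^{-\beta}$ satisfies \textup{(E1)--(E3)} for small real $\beta$. Moreover, $\widehat\cA(\lambda)$ is invertible for all $p$, with inverse bounded uniformly in $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Patch the inverse of $\widehat\cA(0)$ from (B) near $t=-\infty$, an elliptic parametrix on a compact part of $Z$, and $Q_\infty$ near $t=+\infty$. The difference $\widehat\cA(\lambda)-\widehat\cA(0)$ contains fewer derivatives than $\widehat\cA(0)$, and its coefficients tend to zero as $t\to-\infty$. So the errors from the first two regions are compact. The error from the third region has small norm.

(b) Summing \eqref{eq:local} over the charts, with $r+1$ in place of $r$, gives $u\in\cW_p^{r+1}$. Now iterate. Since $\sS_p$ is dense in $\cF_p^r$, the cokernel is isomorphic to $\sS_p/\widehat\cA(\lambda)\sS_p$ for every $r$.

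(c) By translation in $t$ we may restrict $\lambda$ to the compact arc $|\lambda|=1$. The first claim then follows by continuity in $\beta$. For $\beta>0$, Sobolev's embedding gives $x^\beta\sS_p\subset\sS_2$ and $x^\beta\sS_2\subset\sS_p$. By the first inclusion and (b), $\widehat\cA(\lambda)$ is injective on $\cW_p^r$. By the second, its range contains all smooth compactly supported data. The range is closed by (a).
\end{proof}

Statements (a) and (b) hold, with the same proof, for parameter-elliptic operators on $\partial Z$ whose conormal symbol is invertible on $\R$, acting between the trace spaces. There is no boundary in that case, so \eqref{eq:local} is valid for all real orders. Hence the cokernel is the kernel of the formal adjoint in $\sS_2$ when $p=2$.

\begin{lemma}\label{lem:global}
Assume \textup{(E1)--(E3)}. Then $\cA(\lambda):\cW_p^r\to\cF_p^r$ is invertible on $\D$ for large $\lambda\in\Lambda$, with uniformly bounded inverse.
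\end{lemma}

\begin{proof}
Let $x_0=|\lambda|^{-1/(2\mu)}$. Patch $\widehat\cA(\lambda)^{-1}$ on $x\lesssim x_0$ with $Q_\infty$ on $x\gtrsim x_0$, using fixed cut-off functions of $x/x_0$. On the first region $\cA(\lambda)-\widehat\cA(\lambda)$ has norm $O(x_0)$. On the second we have $\varrho^{-1}=O(x_0)$, which bounds the errors of $Q_\infty$ and the commutators with the cut-off functions. We obtain uniformly bounded left and right parametrices with errors $O(x_0)$, and a Neumann series completes the proof.
\end{proof}

\end{document}
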